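# A short proof that localised Davies jump operators are pseudodifferential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkowski and Zworski proved that the jump operators of a localised Davies generator are pseudodifferential, by means of an Egorov theorem valid for all times. We prove both statements under the same hypotheses from one elementary inequality, applied three times. The proof uses neither Beals's characterisation, nor the composition formula, nor Fourier integral operators. It also gives growth exponents that are linear in the number of derivatives.

## 1. The theorem

Write $\rho=(x,\xi)\in\mathbb R^{2n}$, $\langle\rho\rangle=(1+|\rho|^2)^{1/2}$ and $\|b\|_{C^k}=\max_{|\alpha|\le k}\sup|\partial^\alpha b|$. Let $S_{(m)}$ consist of the smooth functions on $\mathbb R^{2n}$ whose derivatives of every order $\ge m$ are bounded. We denote by $b^{\mathrm w}$ the Weyl quantisation of $b$, and put $H_b=(\partial_\xi b,-\partial_x b)$.

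Fix a real-valued $p\in S_{(2)}$. Let $P=p^{\mathrm w}$, and let $\varphi_t$ be the flow of the Lipschitz vector field $H_p$. The operator $P$ is essentially self-adjoint on the Schwartz space $\mathscr S=\mathscr S(\mathbb R^n)$, and $e^{-itP}$ preserves $\mathscr S$ (Lemma 4). For $a\in S_{(1)}$ set
$$
A_t=e^{itP}a^{\mathrm w}e^{-itP},\qquad
\hat A_f(\omega)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}A_t\,e^{-i\omega t}f(t)\,dt ,
$$
with the integral taken weakly on $\mathscr S$. The $\hat A_f(\omega)$ are the jump operators of the localised Davies generator [CKG, GZ].

**Theorem.** *There is $\Lambda>0$, depending only on $n$ and $p$, such that the following hold for every $a\in S_{(1)}$.*

*(i) For all $t\in\mathbb R$ we have $A_t=(a\circ\varphi_t)^{\mathrm w}+r_t^{\mathrm w}$, where*
$$
\|r_t\|_{C^k}\le C_k\,e^{\Lambda(k+1)|t|},\qquad k\ge0 .
$$

*(ii) Let $f$ be measurable, with $|f(t)|\le C_Me^{-M|t|}$ for every $M$. Then $\hat A_f(\omega)=a_f(\omega,\cdot)^{\mathrm w}$, where*
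$$
\sup_{\omega,\rho}|\partial_\rho^\alpha a_f(\omega,\rho)|\le C_\alpha\int e^{\Lambda(|\alpha|+1)|t|}|f(t)|\,dt<\infty,\qquad|\alpha|\ge1 .
$$

Part (ii) is Theorem 4 of Galkowski and Zworski [GZ], which they describe as the main new feature of their paper. Part (i) is their Theorem 5, on which it rests, with their unspecified exponent $C_k$ improved to $\Lambda(k+1)$. Their Theorems 1–3, on stationarity and semigroup generation, are independent of these results and are not treated here.

### Previous proofs

The proof in [GZ, §5] first uses the Weyl calculus and Duhamel's formula to reduce to $a\in S_{(0)}$. It then verifies Beals's criterion. This requires a simultaneous induction on two families of iterated commutators, each conjugated factor being split in two and the resulting terms reordered by the Jacobi identity.

The shortest alternative route that I know goes through wave packets. The matrix of $e^{-itP}$ between coherent states decays rapidly off the graph of $\varphi_t$; see Tataru [T], Koch and Tataru [KT, §4], and Cordero, Nicola and Rodino [CNR, Theorem 1.1]. One combines this with a composition theorem for such matrices and a characterisation of $S_{(0)}$ by matrix decay, both recalled in [CNR, §3]. This treats bounded symbols at each fixed time. To obtain (i), one must still track the dependence on time and make the reduction from $S_{(1)}$ to $S_{(0)}$.

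Egorov theorems in the more general Weyl–Hörmander calculus are due to Bony [B], who uses generalised Fourier integral operators, and to Prouff [P], who propagates partitions of unity.

### What is new

We use Schwartz norms $\|\cdot\|_{k,z}$ centred at a point $z$ of phase space, and base the whole proof on the inequality
$$
\|(b^{\mathrm w}-b(z))u\|_{k,z}\le C_k\|u\|_{k+1,z},\qquad b\in S_{(1)} .
$$

- Applied to the components of $H_p$, it shows that $e^{-itP}$ carries the norms centred at $z$ to those centred at $\varphi_t(z)$.
- Applied to $a$, it then shows that $A_t$ acts on a wave packet at $z$ as the scalar $a(\varphi_t(z))$, with an error bounded uniformly in $z$.
- Applied to $a\circ\varphi_t$, it shows that $(a\circ\varphi_t)^{\mathrm w}$ acts as the same scalar.

The scalars cancel, and $r_t$ is given by an absolutely convergent integral. There is no reduction to bounded symbols, and no symbols or kernels are composed. The only substantial result quoted is the Calderón–Vaillancourt theorem, which [GZ] also uses.

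The contribution is this direct argument; its ingredients have known antecedents. Lemma 2 is a form of the moving-frame energy estimate for wave packets (compare [KT, §4] and [R]). Lemma 3 is a variant of the coherent-state characterisation of $S_{(0)}$ in [T]. The flow estimate (9) and Lemma 4 are standard. All of them are proved below.

## 2. Notation

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\mathbb R^n)$, the latter linear in its first argument. Put $Z=(x_1,\dots,x_n,D_1,\dots,D_n)$, where $D=-i\partial$. For $z=(y,\eta)$ let $T_zu(x)=e^{i\eta\cdot x}u(x-y)$.

For $b\in S_{(2)}$, the operator $b^{\mathrm w}$ is continuous on $\mathscr S$ and has formal adjoint $\bar b^{\mathrm w}$. The definition of $b^{\mathrm w}$ gives the exact identities
$$
i[b^{\mathrm w},Z_j]=(H_b)_j^{\mathrm w},\qquad
(\rho_jb)^{\mathrm w}=\tfrac12(Z_jb^{\mathrm w}+b^{\mathrm w}Z_j),\qquad
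T_z^*b^{\mathrm w}T_z=b(\cdot+z)^{\mathrm w}. \tag{1}
$$

Define
$$
\|u\|_{k,z}=\max_{0\le m\le k}\ \max_{j_1,\dots,j_m}\big\|(Z_{j_1}-z_{j_1})\cdots(Z_{j_m}-z_{j_m})u\big\| ,
$$
and write $\|u\|_k=\|u\|_{k,0}$ and $\|u\|_{-1}=0$. The norms $\|\cdot\|_k$ define the topology of $\mathscr S$. We have $\|u\|_{k,z}=\|T_z^*u\|_k$, and this norm is equivalent to $\|u\|_k$, uniformly for $z$ in bounded sets.

The Calderón–Vaillancourt theorem [Z, Theorem 4.23] states that there are $K$ and $N$, depending only on $n$, such that $\|c^{\mathrm w}u\|\le K\|c\|_{C^N}\|u\|$ for $c\in S_{(0)}$. Move $c^{\mathrm w}$ to the left through a product of the $Z_j$. By (1), each commutator removes one factor and differentiates $c$ once. Hence
$$
\|c^{\mathrm w}u\|_k\le K\|c\|_{C^N}\|u\|_k+C_k\|c\|_{C^{N+k}}\|u\|_{k-1}. \tag{2}
$$

## 3. Three lemmas

**Lemma 1.** *For $b\in S_{(1)}$, $z\in\mathbb R^{2n}$, $u\in\mathscr S$ and $k\ge0$,*
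$$
\|(b^{\mathrm w}-b(z))u\|_{k,z}\le 2nK\|\nabla b\|_{C^N}\|u\|_{k+1,z}+C_k\|\nabla b\|_{C^{N+k+1}}\|u\|_{k,z},
$$
*where $C_k$ depends only on $k$ and $n$.*

*Proof.* Conjugating by $T_z$, we may assume $z=0$. Write
$$
b(\rho)-b(0)=\sum_{j=1}^{2n}\rho_jc_j(\rho),\qquad c_j(\rho)=\int_0^1(\partial_jb)(s\rho)\,ds ,
$$
so that $\|c_j\|_{C^l}\le\|\nabla b\|_{C^l}$ for every $l$. By (1),
$$
b^{\mathrm w}-b(0)=\sum_j\Big(c_j^{\mathrm w}Z_j+\tfrac12[Z_j,c_j^{\mathrm w}]\Big),
$$
and the symbol of $[Z_j,c_j^{\mathrm w}]$ is $\pm i$ times a first derivative of $c_j$. Apply (2) to each term. ∎

The components $h_j$ of $h=H_p$ lie in $S_{(1)}$. Put
$$
\lambda=1+\sup_\rho\|dh(\rho)\|+2nK\max_j\|\nabla h_j\|_{C^N}.
$$

**Lemma 2.** *If $u\in C^1(\mathbb R;\mathscr S)$ solves $(\partial_t+iP)u=0$, then for all $k$, $t$ and $z$,*
$$
\|u(t)\|_{k,\varphi_t(z)}\le C_k\,e^{k\lambda|t|}\,\|u(0)\|_{k,z}.
$$
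*The constants depend only on $k$, $n$ and bounds for the derivatives of $p$ of order $\ge2$.*

*Proof.* Replacing $p$ by $-p$ if necessary, assume $t\ge0$. Since $P$ is symmetric, every $v\in C^1(\mathbb R;\mathscr S)$ satisfies $\partial_t\|v\|^2=2\operatorname{Re}\langle(\partial_t+iP)v,v\rangle$. Therefore
$$
\|v(t)\|\le\|v(0)\|+\Big|\int_0^t\|(\partial_s+iP)v(s)\|\,ds\Big| . \tag{3}
$$

Let $z(t)=\varphi_t(z)$, $L_j=Z_j-z_j(t)$ and $E_k(t)=\|u(t)\|_{k,z(t)}$. By (1) and Hamilton's equations,
$$
[\partial_t+iP,\,L_j]=h_j^{\mathrm w}-h_j(z(t)).
$$
Thus, for $m\le k$,
$$
(\partial_t+iP)L_{j_1}\cdots L_{j_m}u
=\sum_{l=1}^m L_{j_1}\cdots L_{j_{l-1}}\big(h_{j_l}^{\mathrm w}-h_{j_l}(z(t))\big)L_{j_{l+1}}\cdots L_{j_m}u .
$$
By Lemma 1 with index $l-1$, the $l$-th summand has $L^2$ norm at most $\lambda E_k+C_kE_{k-1}$. So (3) gives
$$
E_k(t)\le E_k(0)+\int_0^t\big(k\lambda E_k(s)+C_kE_{k-1}(s)\big)\,ds .
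$$
By Grönwall's inequality,
$$
E_k(t)\le e^{k\lambda t}\Big(E_k(0)+C_k\int_0^te^{-k\lambda s}E_{k-1}(s)\,ds\Big).
$$
Since $E_0$ is constant, the claim follows by induction on $k$. ∎

Fix $g\in\mathscr S$ with $\|g\|^2=(2\pi)^{-n}$, and let $g_z=T_zg$. Then $\|g_z\|_{k,z}=\|g\|_k$. Plancherel's theorem in the variable $\eta$ gives
$$
\langle u,v\rangle=\int_{\mathbb R^{2n}}\langle u,g_z\rangle\langle g_z,v\rangle\,dz . \tag{4}
$$

**Lemma 3.** *Let $R:\mathscr S\to\mathscr S$ be continuous and linear, with a formal adjoint $R^*:\mathscr S\to\mathscr S$. Suppose that $M_k=\sup_z\|Rg_z\|_{k,z}$ is finite for every $k$. Then $R=r^{\mathrm w}$, where*
$$
\|r\|_{C^k}\le C_kM_{k+2n+1}
$$
*and $C_k$ is independent of $R$.*

*Proof.* The Weyl symbol of the rank-one operator $\langle\,\cdot\,,v\rangle u$ is the Wigner function
$$
W(u,v)(x,\xi)=\int e^{-iy\cdot\xi}\,u(x+\tfrac y2)\,\overline{v(x-\tfrac y2)}\,dy .
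$$
In this notation, the definition of the Weyl quantisation reads
$$
\langle b^{\mathrm w}u,v\rangle=(2\pi)^{-n}\int b\,W(u,v)\,d\rho . \tag{5}
$$

By Cauchy–Schwarz, $|W(u,v)|\le2^n\|u\|\|v\|$. By (1), differentiating $W(u,v)$ once, or multiplying it by a coordinate, gives a linear combination of terms $W(Z_ju,v)$ and $W(u,Z_jv)$. Hence $W(u,v)$ is a Schwartz function for $u,v\in\mathscr S$, and
$$
|\partial^\alpha W(u,g)(\rho)|\le C_\alpha\langle\rho\rangle^{-2n-1}\|u\|_{|\alpha|+2n+1}. \tag{6}
$$

Define
$$
r(\rho)=\int W(Rg_z,g_z)(\rho)\,dz=\int W(T_z^*Rg_z,\,g)(\rho-z)\,dz . \tag{7}
$$
The two integrands agree by the last identity in (1). Since $\|T_z^*Rg_z\|_k\le M_k$, estimate (6) allows differentiation under the integral and gives the stated bound on $r$.

Finally, for $u,v\in\mathscr S$, formula (5), Fubini's theorem and (4) give
$$
\langle r^{\mathrm w}u,v\rangle=\int\langle u,g_z\rangle\langle Rg_z,v\rangle\,dz=\langle u,R^*v\rangle=\langle Ru,v\rangle . \qquad ∎
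$$

## 4. Proof of the theorem

**Part (i).** By Lemma 4 below, Lemma 2 applies to $e^{-itP}u$ for every $u\in\mathscr S$. In particular, $e^{-itP}$ is continuous on $\mathscr S$.

Put $b_t=a\circ\varphi_t$ and $z'=\varphi_t(z)$. Apply Lemma 2 for time $-t$, then Lemma 1, then Lemma 2 for time $t$:
$$
\begin{aligned}
\|(A_t-b_t(z))g_z\|_{k,z}
&=\|e^{itP}(a^{\mathrm w}-a(z'))e^{-itP}g_z\|_{k,z}\\
&\le C_ke^{k\lambda|t|}\,\|(a^{\mathrm w}-a(z'))e^{-itP}g_z\|_{k,z'}\\
&\le C_ke^{k\lambda|t|}\,\|e^{-itP}g_z\|_{k+1,z'}\\
&\le C_ke^{(2k+1)\lambda|t|}.
\end{aligned} \tag{8}
$$

To treat $b_t^{\mathrm w}$ we need the classical bounds
$$
|\partial^\alpha\varphi_t|+|\partial^\alpha b_t|\le C_\alpha e^{|\alpha|\lambda|t|},\qquad|\alpha|\ge1 . \tag{9}
$$
Differentiating $\partial_t\varphi_t=h(\varphi_t)$ gives $\partial_t\partial^\alpha\varphi_t=dh(\varphi_t)\,\partial^\alpha\varphi_t+F_\alpha$. If $|\alpha|=1$, then $F_\alpha=0$. If $|\alpha|\ge2$, then $F_\alpha$ is a sum of products of lower derivatives of $\varphi_t$, of total order $|\alpha|$, with bounded coefficients. By induction, $F_\alpha=O(e^{|\alpha|\lambda|t|})$. Since $\|dh\|\le\lambda$, Grönwall's inequality proves (9) for $\varphi_t$. The chain rule then proves it for $b_t$.

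Lemma 1 and (9) now give
$$
\|(b_t^{\mathrm w}-b_t(z))g_z\|_{k,z}\le C_ke^{(k+N+2)\lambda|t|}. \tag{10}
$$
Let $R_t=A_t-b_t^{\mathrm w}$. By (8) and (10),
$$
\sup_z\|R_tg_z\|_{k,z}\le C_ke^{(2k+N+2)\lambda|t|}.
$$
The operator $R_t$ is continuous on $\mathscr S$, and its formal adjoint is obtained by replacing $a$ with $\bar a$. By Lemma 3, $R_t=r_t^{\mathrm w}$ with
$$
\|r_t\|_{C^k}\le C_ke^{(2k+4n+N+4)\lambda|t|}.
$$
This proves (i) with $\Lambda=(4n+N+4)\lambda$.

**Part (ii).** Let $a_t=b_t+r_t$ be the symbol of $A_t$. Since $|h(\rho)|\le|h(0)|+\lambda|\rho|$, we have $|\varphi_t(\rho)|\le Ce^{\lambda|t|}\langle\rho\rangle$. Together with (i) and (9), this yields
$$
|a_t(\rho)|\le Ce^{\Lambda|t|}\langle\rho\rangle,\qquad
|\partial^\alpha a_t(\rho)|\le C_\alpha e^{\Lambda(|\alpha|+1)|t|}\quad(|\alpha|\ge1).
$$
For $R=R_t$, the integrand in (7) is a matrix element of $R_t$ between fixed Schwartz functions. It is continuous in $t$ by Lemma 4 and (5). By dominated convergence, $a_t(\rho)$ is continuous in $t$. We may therefore define
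$$
a_f(\omega,\rho)=\frac1{\sqrt{2\pi}}\int a_t(\rho)\,e^{-i\omega t}f(t)\,dt .
$$
Differentiation under the integral gives the bounds in (ii). Formula (5) and Fubini's theorem give $a_f(\omega,\cdot)^{\mathrm w}=\hat A_f(\omega)$. ∎

**Remark.** The exponent in the bound for $\partial^\alpha a_t$ must grow at least linearly in $|\alpha|$. Indeed, for $n=1$, $p=x\xi$ and $a=\cos x$, one has $e^{-itP}u(x)=e^{-t/2}u(e^{-t}x)$, and hence $a_t=\cos(e^tx)$.

## 5. Invariance of the Schwartz space

For completeness we prove the standard fact used above. The proof relies only on §2 and Lemma 2.

**Lemma 4.** *The operator $P$ is essentially self-adjoint on $\mathscr S$. For $u_0\in\mathscr S$, the function $t\mapsto e^{-itP}u_0$ belongs to $C^1(\mathbb R;\mathscr S)$.*

*Proof.* Take a real $\chi\in C_c^\infty(\mathbb R^{2n})$ equal to $1$ near $0$. Put $p_m=\chi(\cdot/m)\,p$ and $P_m=p_m^{\mathrm w}$.

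Since $p=O(\langle\rho\rangle^2)$ and $\nabla p=O(\langle\rho\rangle)$, each derivative of $p_m$ of order $\ge2$ is bounded uniformly in $m$. Moreover, $\langle\rho\rangle^{-4}(p-p_m)\to0$ in every $C^k$ norm. As $\langle\rho\rangle^4$ is a polynomial, (1) and (2) give
$$
\|(P-P_m)v\|_k\le\varepsilon_{m,k}\|v\|_{k+4},\qquad \lim_{m\to\infty}\varepsilon_{m,k}=0 . \tag{11}
$$

By (2), $P_m$ is bounded for each norm $\|\cdot\|_k$. So the exponential series $u_m(t)=e^{-itP_m}u_0$ defines an element of $C^1(\mathbb R;\mathscr S)$.

Fix a compact time interval containing $0$. On it, the trajectory of $H_{p_m}$ from the origin equals $\varphi_t(0)$ for large $m$. Lemma 2, applied to $p_m$, therefore bounds $u_m(t)$ in $\mathscr S$ uniformly in $m$ and $t$. By (11),
$$
(\partial_t+iP)u_m=i(P-P_m)u_m\longrightarrow0\quad\text{in }\mathscr S,\text{ uniformly in }t .
$$
By (3), the sequence $u_m$ is uniformly Cauchy in $L^2$. It is then uniformly Cauchy in $\mathscr S$, because symmetry of the $Z_j$ gives $\|v\|_k^2\le\|v\|\,\|v\|_{2k}$. The limit is a solution $u\in C^1(\mathbb R;\mathscr S)$ of $(\partial_t+iP)u=0$ with $u(0)=u_0$, and its $L^2$ norm is constant.

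Suppose that $P^*v=\pm iv$ with $v\in L^2$. Then $F(t)=\langle u(t),v\rangle$ is bounded on $\mathbb R$ and satisfies $F'=\mp F$, so $\langle u_0,v\rangle=0$. Since $u_0\in\mathscr S$ was arbitrary, $v=0$. Thus $P$ is essentially self-adjoint. Finally, $\partial_t(e^{itP}u(t))=0$, so $u(t)=e^{-itP}u_0$. ∎
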